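# Norms on elliptic curves and splitting $\mu_N$-gerbes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Antieau and Auel on splitting $\mu_N$-gerbes by genus 1 curves. Their computer-assisted descent is replaced by one product formula, for the norm of the $x$-coordinate under translation by a torsion point. The proof works in all characteristics at once, and it removes their hypotheses on roots of unity for $N=8,9,12$.

## 1. Introduction

A question of Clark and Saltman asks which Brauer classes over a field $k$ become trivial on some genus 1 curve over $k$. Curves here are smooth, proper and geometrically connected. Such a curve exists when the index is at most 5, by work of Swets and of de Jong and Ho [dJH], but not in general, by work of Reichstein and Scavia [RS]. Antieau and Auel [AA] proved the following.

**Theorem.** *Over a global field, each Brauer class of index 7 becomes trivial on some genus 1 curve.*

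They deduce it from a finer statement in fppf cohomology. A curve $C$ **splits the $\mu_N$-gerbe** $\beta\in \mathrm H^2(k,\mu_N)=\mathrm{Br}(k)[N]$ if the image of $\beta$ in $\mathrm H^2(C,\mu_N)$ is zero. The Brauer class then vanishes on $C$ as well. We call $\beta$ **cyclic** if $\beta=\chi\cup u$ with $\chi\in \mathrm H^1(k,\mathbf Z/N)$ and $u\in k^\times/k^{\times N}=\mathrm H^1(k,\mu_N)$.

**Theorem A.** *A class $\beta\in \mathrm H^2(k,\mu_N)$ is split, as a $\mu_N$-gerbe, by a genus 1 curve whenever*

- *$N\in\{2,3,4,5\}$, the field $k$ is arbitrary, and $\beta$ is cyclic, or*
- *$N\in\{6,7,8,9,10,12\}$ and $k$ is a global field.*

This contains the main theorem [AA, Theorem A], which further assumes $\zeta_8\in k$ for $N=8$, $\zeta_9+\zeta_9^{-1}\in k$ for $N=9$, and $\zeta_4\in k$ for $N=12$. We obtain it from two independent statements. The first supplies cyclic classes that can be split.

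**Theorem B.** *Let $k$ be a field and $N\in\{2,\dots,10,12\}$. There is a function $g\in k(t)$ with a simple zero at $t=0$ such that, for all but finitely many $\lambda\in k$, every $\mu_N$-gerbe of the form $\chi\cup g(\lambda)$ is split by a genus 1 curve. For $N\leqslant5$ one can take $g=\pm t$.*

The second says that over a global field a few local conditions on $u$ suffice to write a given class as $\chi\cup u$.

**Theorem C.** *Let $k$ be a global field and $\beta\in \mathrm H^2(k,\mu_N)$. If $k$ is a number field and $8\mid N$, assume $\zeta_N\in k$. Let $S$ be a finite set of places containing those where $\beta$ is nonzero. Suppose that $S$ also contains a finite place $w$, prime to $N$ if $k$ is a number field. If $u\in k^\times$ has valuation $1$ modulo $N$ at the finite places in $S$ and is negative at the real places in $S$, then $\beta=\chi\cup u$ for some $\chi$.*

The plan of twisting a family of elliptic curves by a torsion point, and choosing the parameter by weak approximation, is that of [AA]. There, the class being split is found by descent along the dual isogeny. For each $N\geqslant4$, a function with divisor $N(P)-N(O)$ is computed in MAGMA, normalized, and evaluated at multiples of $P$. A lifting argument handles characteristics dividing $N$, and separate descent results are quoted for $N=2,3$. The global step then quotes cyclicity theorems of Albert, Vishne, and Mináč–Wadsworth.

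We use none of these computations or theorems. The class being split is read off from the norm of $x$. This norm is a product of $N-1$ factors, each with a simple zero at $t=0$. Theorem C is proved by extending a character of a compact subgroup.

Several ingredients have earlier sources. For $N$ invertible in $k$, Ciperiani and Krashen [CK] describe the Brauer classes split by cyclic twists as cup products. Our norm plays the role of the Tate self-pairing of $P$, which is also computed, over subfields of $\mathbf C$, in [YYYY]. The families are Kubert's [Ku], and the formulas for the multiples of $P$ and the test for its order are as in Sutherland [Su, §2]. Extending idele class characters is the method of Artin and Tate's proof of the Grunwald–Wang theorem [AT, Ch. X].

Recently, Antieau, Auel and Scavia [AAS] proved that every Brauer class over a number field is split by a genus 1 curve, using the fibration method and a theorem of Demeio on homogeneous spaces. That result does not give Theorem A, which concerns gerbes and includes other fields.

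**Outline.** Section 2 studies the norm of $x$ and recalls the class field theory we use. Section 3 proves Theorems B, C and A. Its last subsection is needed only to remove the hypothesis $\zeta_8\in k$.

## 2. Norms and characters

### 2.1. The norm of the $x$-coordinate

Let $E$ be an elliptic curve over a field $k$, with origin $O$, and let $P\in E(k)$ have exact order $N\geqslant2$. Choose a Weierstrass equation with $P=(0,0)$. Let $\sigma$ act on functions by $(\sigma h)(R)=h(R+P)$, and compatibly on divisors by $\sigma(Q)=(Q-P)$. For $D=(O)-(P)$ we have
$$\operatorname{div}x=(P)+(-P)-2(O)=\sigma D-D,\qquad \sum_{i=0}^{N-1}\sigma^iD=0. \tag{1}$$
Hence the norm
$$\nu=\prod_{i=0}^{N-1}\sigma^ix$$
has trivial divisor, so $\nu\in k^\times$.

**Proposition 2.1.** *For every $\chi\in \mathrm H^1(k,\mathbf Z/N)$, the $\mu_N$-gerbe $\chi\cup\nu$ is split by a genus 1 curve.*

*Proof.* Let $E'=E/\langle P\rangle$, and let $\tau\in \mathrm H^1(E',\mathbf Z/N)$ be the class of the torsor $E\to E'$. Let $C\to E'$ be the torsor with class $\tau-\chi$. It becomes isomorphic to $E$ over $k^{\rm sep}$, so it is a genus 1 curve. The classes $\tau$ and $\chi$ agree on $C$, so it suffices to prove
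$$\tau\cup\nu=0\quad\text{in }\mathrm H^2(E',\mu_N).$$

Consider the fppf sheaf
$$M=\{(i,\alpha)\in\mathbf Z\times\mathbf G_m:\alpha^N=\nu^i\}\big/\langle(N,\nu)\rangle .$$
It is killed by $N$ and is an extension $0\to\mu_N\to M\to\mathbf Z/N\to0$. Its class in $\mathrm{Ext}^1_{\mathbf Z/N}(\mathbf Z/N,\mu_N)=\mathrm H^1(k,\mu_N)$ is that of the fiber over $1$, namely $\nu$. The connecting map is the Yoneda product with this class, so it sends $\tau$ to $\pm\,\tau\cup\nu$. We therefore need only lift $E\to E'$ to an $M$-torsor.

Put
$$f=\prod_{i=0}^{N-1}(\sigma^ix)^i,\qquad h_i=x\cdot\sigma x\cdots\sigma^{i-1}x\quad(i\geqslant 0).$$
We use the identity $(\sigma-1)\sum_{i=0}^{N-1} i\sigma^i=N-\sum_{i=0}^{N-1}\sigma^i$, familiar from Kolyvagin's derivative operator. Applied to $D$ and to $x$, together with (1), it gives
$$\operatorname{div}f=ND,\qquad \sigma f=\nu^{-1}x^Nf .$$
Let $Z$ be the relative spectrum of the $\mathcal O_E$-algebra
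$$\bigoplus_{j=0}^{N-1}\mathcal O_E(jD)\,z^j,\qquad z^N=f.$$
Since $\operatorname{div}f=ND$, this algebra is obtained locally by adjoining an $N$th root of a unit. Thus $Z\to E$ is a $\mu_N$-torsor.

For $i\geqslant0$, let $(i,\alpha)$ act by $\sigma^i$ on functions on $E$ and by $z\mapsto\alpha^{-1}h_iz$. This preserves $\mathcal O_E(D)z$ because $\operatorname{div}h_i=\sigma^iD-D$. It preserves the relation $z^N=f$ because $\sigma^if=\nu^{-i}h_i^Nf$. Since $h_{i+j}=h_i\,\sigma^ih_j$ and $h_N=\nu$, we obtain an action of $M$ on $Z$. The action extends a torsor action of $\mu_N$ on $Z\to E$ and covers the action of $\mathbf Z/N$ on $E$. So $Z\to E'$ is an $M$-torsor lifting $\tau$. ∎

### 2.2. The product formula

Consider a cubic
$$y^2+a_1xy+a_3y=x^3+a_2x^2,\qquad a_3\neq0. \tag{2}$$
It may be singular, in which case we use the group law on its smooth locus. The point $P=(0,0)$ is smooth, and we write $x_n=x(nP)$.

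Let $R=(x,y)$ be a smooth point with $x\ne0$. The line through $P$ and $R$ has slope $\ell=y/x$, and it meets the cubic at the roots of
$$X^3+(a_2-\ell^2-a_1\ell)X^2-a_3\ell X.$$
These roots are $0$, $x$ and $x(R+P)$, so $x(R+P)=-a_3y/x^2$. Now apply this also to $-R=(x,\bar y)$, where $y\bar y=-x^3-a_2x^2$. Multiplying the two results gives
$$x(R-P)\,x(R)^2\,x(R+P)=-a_3^2\bigl(x(R)+a_2\bigr). \tag{3}$$

**Lemma 2.2.** *If (2) is smooth and $P$ has order $N\geqslant3$, then*
$$\nu=-a_3^2\,x_2x_3\cdots x_{N-2}.$$

*Proof.* Evaluate the constant function $\prod_i\sigma^ix$ at $O$. By (3), we have $\sigma^{-1}x\cdot x\cdot\sigma x=-a_3^2(1+a_2/x)$, which takes the value $-a_3^2$. Each remaining factor $\sigma^nx$ takes the value $x_n$. ∎

### 2.3. Class field theory

Let $k$ be a global field with idele class group $C_k$. We use three standard facts, valid in every characteristic.

**(CF1)** The local invariants embed $\mathrm{Br}(k)$ in $\bigoplus_v\mathbf Q/\mathbf Z$, and the invariants of any class sum to zero [AT, Ch. VII].

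**(CF2)** The group $C_k/C_k^N$ is compact Hausdorff, and reciprocity identifies its continuous characters with $\mathrm H^1(k,\mathbf Z/N)$. With the appropriate sign convention, $\mathrm{inv}_v(\chi\cup u)$ is the value of $\chi$ on the idele equal to $u$ at $v$ and to $1$ elsewhere [AT, Chs. VII–VIII], [Se, XIV, §1].

**(CF3)** Let $b\in k^\times$ be an $N$th power in every completion. If $k$ is a function field, or $8\nmid N$, or $\zeta_N\in k$, then $b\in k^{\times N}$. If $k$ is any number field and $N=8$, then $b\in k^{\times8}\cup16k^{\times8}$ [AT, Ch. IX, Thm. 1 and Ch. X, Thm. 1].

## 3. Proofs

### 3.1. Proof of Theorem B

We construct an elliptic curve over $k(t)$ on which $P=(0,0)$ has order $N$ and $\nu$ vanishes to order exactly $N-1$ at $t=0$. For $N\leqslant5$ we will have $\nu=\pm t^{N-1}$.

This suffices, with $g=t^N/\nu$. Indeed, for all but finitely many $\lambda\in k^\times$, setting $t=\lambda$ gives an elliptic curve with a point of order $N$ and norm $\nu(\lambda)$. Proposition 2.1 then applies to $\chi\cup g(\lambda)=(-\chi)\cup\nu(\lambda)$.

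For $N=2$, take $y^2+xy=x^3+tx$, which has discriminant $t^2(1-64t)$. Intersecting with a line through $P$ gives $x(R)\,x(R+P)=t$, so $\nu=t$.

For $N=3$, take $y^2+xy+ty=x^3$, which has discriminant $t^3(1-27t)$ and a flex at $P$. Lemma 2.2 gives $\nu=-t^2$.

For $N\geqslant4$, use the Tate normal form
$$y^2+(1-c)xy-by=x^3-bx^2 .$$
Here $2P=(b,bc)$, so $x_1=0$, $x_2=b$ and $x_3=c$. Put $m=\lfloor N/2\rfloor$. We choose $b,c\in k(t)$ so that

1. each of $x_2,\dots,x_m$ has a simple zero at $t=0$, and
2. $x_{m+1}=x_{N-m-1}$.

For $N=4$ take $(b,c)=(t,0)$, and for $N=5$ take $(b,c)=(t,t)$. For $N\geqslant6$, write $c=s(r-1)$ and $b=rc$. Equation (3) becomes $x_{n-1}x_n^2x_{n+1}=b^2(b-x_n)$. As long as the earlier terms $x_2,x_3,\dots$ are nonzero, it yields in turn
$$x_4=r(r-1),\qquad x_5=rs(s-1),$$
$$x_6=\frac{s(r-1)(r-s)}{(s-1)^2},\qquad x_7=\frac{rs(r-1)(s-1)(rs-2r+1)}{(r-s)^2}.$$
The table lists condition 2 and a solution of it.

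| $N$ | condition 2 | $r$ | $s$ |
|---|---|---|---|
| 6 | $s=1$ | $1+t$ | $1$ |
| 7 | $r=s$ | $1+t$ | $1+t$ |
| 8 | $r(s-1)=r-1$ | $1/(1-t)$ | $1+t$ |
| 9 | $s(s-1)=r-1$ | $1+t+t^2$ | $1+t$ |
| 10 | $s(r-s)=r(s-1)^2$ | $(1+t)^2/(1+t-t^2)$ | $1+t$ |
| 12 | $(r-1)(rs-2r+1)=(r-s)^2$ | $(1+t^2)/(1-t)$ | $1+t+t^2$ |

To check the last row, note that $r-s=t(r-1)$ and $rs-2r+1=t^2(r-1)$. Condition 1 holds in every characteristic: we have $r=1+t+O(t^2)$ in all rows, $s=1+t+O(t^2)$ for $N\geqslant7$, and $r-s=t^2+O(t^3)$ for $N=12$.

*The point $P$ has order $N$.* The points $P,\dots,(m+1)P$ are affine. Condition 2 gives $(m+1)P=\pm(N-m-1)P$. The plus sign would force $2P=O$, so $NP=O$. Every proper divisor of $N$ is at most $m$, so the order is exactly $N$.

*The cubic is smooth.* A pointed cubic determines its equation (2) up to the scaling $a_i\mapsto e^ia_i$. Hence $b=-a_2^3/a_3^2$ is invariant under changes of Weierstrass coordinates. If our cubic were singular, it would become $y^2+xy=x^3$ or $y^2=x^3$ over $\overline{k(t)}$. In the first case the smooth locus is $\mathbf G_m$ and $P$ is a root of unity. In the second we can rescale $P$ to $(1,1)$. Either way the pointed cubic is defined over $\bar k$, so $b$ is constant. This contradicts condition 1, since $b=x_2$.

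Finally, Lemma 2.2 gives
$$\nu=-b\cdot b\cdot x_2\cdots x_{N-2}.$$
By condition 1 and the symmetry $x_n=x_{N-n}$, each of these $N-1$ factors has a simple zero at $t=0$. For $N=4,5$, each equals $t$. ∎

**Example 3.1.** For $N=7$ we get $\nu=-b^4c^2=-t^6(1+t)^{10}$. With $t=-\lambda$, this agrees modulo seventh powers with the value $\lambda^6(\lambda-1)^3$ found by descent in [AA].

### 3.2. Proof of Theorem C

Let $G$ be the compact group $\prod_v\mathbf Z/N$, where $v$ runs over all places of $k$. Define homomorphisms
$$\rho\colon G\to C_k/C_k^N,\quad (n_v)\mapsto(u^{n_v})_v,$$
$$\psi\colon G\to\tfrac1N\mathbf Z/\mathbf Z,\quad(n_v)\mapsto\sum_vn_v\,\mathrm{inv}_v\beta .$$
Both are continuous, because $u$ is a unit and $\mathrm{inv}_v\beta=0$ at almost all places.

We claim that $\psi$ vanishes on $\ker\rho$. Granting this, $\psi$ is a continuous character of the compact subgroup $\rho(G)$. By Pontryagin duality it extends to a character $\chi$ of $C_k/C_k^N$. Then (CF2) gives $\mathrm{inv}_v(\chi\cup u)=\mathrm{inv}_v\beta$ for every $v$, and (CF1) gives $\beta=\chi\cup u$.

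To prove the claim, let $(n_v)\in\ker\rho$. Constant vectors are killed by $\rho$, since they give principal ideles, and by $\psi$, by (CF1). So we may assume $n_w=0$. By the definition of $\rho$, there is $b\in k^\times$ with
$$b\in u^{n_v}k_v^{\times N}\quad\text{for all }v. \tag{4}$$

Let $K=k[z]/(z^N-u)$. Since $w(u)\equiv1 \pmod N$, Eisenstein's criterion shows that $K_w=K\otimes_kk_w$ is a totally ramified field extension of $k_w$. In particular, $K$ is a global field. By (4), $b$ is an $N$th power in every completion of $K$. So (CF3) gives $b=c^N$ with $c\in K$.

Since $n_w=0$, we also have $b=d^N$ with $d\in k_w$. The root of unity $c/d\in K_w$ has order prime to the residue characteristic. This holds by the choice of $w$ for number fields, and is automatic for function fields. Thus $c/d$ generates an unramified subextension of $K_w/k_w$, and so it lies in $k_w$. Therefore $c\in K\cap k_w=k$, the intersection being taken in $K\otimes_kk_w$.

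Now (4) says that $u^{n_v}\in k_v^{\times N}$ for all $v$. At a finite place in $S$, taking valuations gives $n_v=0$. At a real place with $\mathrm{inv}_v\beta=\frac12$, the integer $N$ is even and $u<0$, so $n_v$ is even. Every term of $\psi((n_v))$ therefore vanishes. ∎

### 3.3. Proof of Theorem A

Let $g$ be as in Theorem B.

Suppose first that $N\leqslant5$ and $\beta=\chi\cup u$. If $k$ is finite, then $\beta=0$ and any elliptic curve will do. Otherwise infinitely many $\lambda$ satisfy $g(\lambda)=\pm\lambda\in uk^{\times N}$, and Theorem B applies.

Now let $k$ be global, and suppose it satisfies the hypothesis of Theorem C. Choose $S$ as in that theorem. Write $g(t)=t\,h(t)$, where $h$ is regular and nonzero at $0$. For $\lambda\in k_v^\times$ near $0$, the element $g(\lambda)$ has the same valuation as $h(0)\lambda$ if $v$ is finite, and the same sign if $v$ is real. So for each $v\in S$, the condition of Theorem C on $u=g(\lambda)$ holds for $\lambda$ in a nonempty open subset of $k_v$.

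By weak approximation, some $\lambda\in k$ lies in all these open sets and avoids the finitely many exceptions in Theorem B. Theorem C gives $\beta=\chi\cup g(\lambda)$, and Theorem B gives a genus 1 curve splitting $\beta$.

This proves every case of [AA, Theorem A], and hence the index 7 theorem. It also proves our Theorem A, except when $N=8$ and $k$ is a number field not containing $\zeta_8$.

### 3.4. The remaining case $N=8$

Let $k$ be a number field and $N=8$, and choose $S$ and $w$ as before. At each finite $v\in S$, choose a uniformizer $\pi_v$ with
$$\pi_v^4\notin16k_v^{\times8}.$$
If $v\nmid2$, any uniformizer works. If $v\mid2$, the unit group has a direct factor $\mathbf Z_2$, so there is a unit $e$ with $e^4\notin k_v^{\times8}$. For any uniformizer $\pi$, one of $\pi$ and $e\pi$ then works.

Since $k_v^{\times8}$ is open, $g(\lambda)\in h(0)\lambda\,k_v^{\times8}$ for $\lambda$ near $0$. So in Section 3.3 we may also require that $u=g(\lambda)$ lie in $\pi_vk_v^{\times8}$ at each finite $v\in S$.

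We check that the proof of Theorem C applies to this $u$. The only change is that (CF3) now allows $b/16$, instead of $b$, to be an eighth power in $K$. Since $w\nmid 2$, one of $2,-2,-1$ is a square in $k_w$. Hence
$$16=(\sqrt2)^8=(\sqrt{-2})^8=(1+\sqrt{-1})^8$$
is an eighth power in $k_w$. The argument at $w$ therefore applies to $b/16$ and gives $b\in16k^{\times8}$.

At a finite $v\in S$, equation (4) then gives $\pi_v^{n_v}\in16k_v^{\times8}$. Taking valuations shows that $n_v\in\{0,4\}$, and the choice of $\pi_v$ excludes $4$. At a real $v\in S$ we have $b>0$, so $n_v$ is even. Thus $\psi$ again vanishes on $\ker\rho$, and $\beta=\chi\cup g(\lambda)$ for some $\chi$. Theorem B completes the proof of Theorem A. ∎
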